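\documentclass[10pt,letterpaper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Len}{\operatorname{Length}}

\title{The Least Entropy of Immersed Plane Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baldauf and Sun showed that a closed plane curve of turning number $m$ has entropy at least $m\sqrt{2\pi/e}$ if its curve shortening flow (CSF) forms a type I singularity. We prove this bound, with rigidity, whenever the flow shrinks to a point. If the singularity is moreover of type II, the optimal bound is $2\max\{m,1\}$. With no hypothesis on the flow, the optimal bound is $2$ for every $m\neq1$. The main tool is an exact formula for the Gaussian density at an arbitrary type II singularity. We also show that the infimum of the entropy over the isotopy class of a self-intersecting generic curve is $2$ if its Tait graph has no $K_4$ minor, and is at least $3$ otherwise. In general this infimum is comparable to a combinatorial width.
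\end{abstract}

\section{Introduction}

The \emph{entropy} of a closed immersed curve $\Gamma\subset\R^2$, as in Colding--Minicozzi \cite{CM}, is
\[
\lambda(\Gamma)=\sup_{x_0,t_0}F_{x_0,t_0}(\Gamma),\qquad
F_{x_0,t_0}(\Gamma)=\int_\Gamma\rho_{x_0,t_0}\,ds,\qquad
\rho_{x_0,t_0}(x)=\frac{e^{-|x-x_0|^2/4t_0}}{\sqrt{4\pi t_0}} .
\]
It does not increase under the CSF, so it restricts the singularities that can form. A round circle has entropy $\Lambda=\sqrt{2\pi/e}\approx1.52$, and an $m$-covered circle has entropy $m\Lambda$. By the theorems of Gage--Hamilton \cite{GH} and Grayson \cite{Gr87}, $\Lambda$ is the least entropy of a closed curve.

Baldauf and Sun \cite[Theorem A]{BS} proved that a curve of turning number $m$ satisfies $\lambda\geq m\Lambda$ if its flow generates a type I singularity. For $m\geq2$ they also perturbed the $m$-covered circle to a curve of smaller entropy. This leaves two questions: what happens for type II singularities, and how small can the entropy be? Our first theorem answers both for every turning number.

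\begin{thmA}
Let $\Gamma\subset\R^2$ be a closed immersed curve with turning number $m\geq0$.
\begin{enumerate}[label=\textbf{A.\arabic*},ref=A.\arabic*]
\item\label{A1} If the CSF starting at $\Gamma$ shrinks to a point, then $\lambda(\Gamma)\geq m\Lambda$. Equality holds only for $m$-covered round circles.
\item\label{A2} If the flow shrinks to a point and the singularity is of type II, then $\lambda(\Gamma)>2\max\{m,1\}$. For every $m\geq0$ this constant is optimal.
\item\label{A3} If $m\neq1$, then $\lambda(\Gamma)>2$. For every $m\neq1$ this constant is optimal. For $m\geq2$ it is optimal even among curves of strictly positive curvature.
\end{enumerate}
\end{thmA}

Type I flows shrink to points, so Theorem \ref{A1} contains the bound of \cite{BS}. Many type II flows do so as well, for instance the flows of all balanced figure-eights \cite{ASS} and of certain curves of turning number one \cite{Aetal}.

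The lower bounds in \ref{A1} and \ref{A2} come from a local statement that needs no hypothesis. Let $\gamma:S^1\times[0,T)\to\R^2$ be the maximal solution of $\gamma_t=\gamma_{ss}$ starting at $\Gamma$. As $t\to T$, the maps $\gamma(\cdot,t)$ converge uniformly to a Lipschitz map $\gamma_T$; see \cite[Lemma 1.1]{ASS}. The \emph{Gaussian density} at $x$ is $\Theta(x)=\lim_{t\to T}F_{x,T-t}(\Gamma_t)$, and it is at most $\lambda(\Gamma)$. Let $b(x)$ be the number of components of $\gamma_T^{-1}(x)$, except that $b(x)=0$ if the whole curve shrinks to $x$.

\begin{thmB}
Let $\Gamma$ be a closed immersed curve with turning number $m\geq 0$. As $t\to T$, the measures $|k|\,ds$ of the curves $\Gamma_t$ converge weakly to a measure $\kappa$ on $\R^2$.
\begin{enumerate}[label=\textbf{B.\arabic*},ref=B.\arabic*]
\item\label{B1} If the singularity is of type I, then $m\geq1$, the flow shrinks to a point $x_0$, $\kappa=2\pi m\,\delta_{x_0}$, and $m\Lambda\leq\Theta(x_0)<2m$.
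\item\label{B2} If the singularity is of type II, then for every $x\in\R^2$ the density is an integer and
\begin{equation}\label{eq:density}
\Theta(x)=b(x)+\frac{\kappa(\{x\})}{\pi}.
\end{equation}
\end{enumerate}
\end{thmB}

In particular, $\lambda(\Gamma)\geq\Lambda\,\kappa(\{x\})/2\pi$ for every flow and every $x$. Thus the bound of \cite{BS} holds for all flows once the turning number is replaced by the turning that concentrates at one point.

By Theorem \ref{A3}, the turning number alone does not force large entropy. Our last theorem identifies a topological feature that does. Call a curve \emph{generic} if its only multiple points are transverse double points, which we call \emph{crossings}. Let $\lambda_*(\Gamma)$ be the infimum of $\lambda$ over the ambient isotopy class of a generic curve $\Gamma$. Colour the components of $\R^2\setminus\Gamma$, the \emph{faces}, like a chessboard, with the unbounded face white. The \emph{Tait graph} has one vertex for each black face and one edge for each crossing.

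We also need a notion of width. Take a closed disc containing $\Gamma$ in its interior and cut it in two along a simple arc. Cut the pieces in two, and continue until every piece meets $\Gamma$ in the empty set, a simple arc, or a \emph{cross} (two simple arcs crossing once). The cuts must be transverse to $\Gamma$, avoid the crossings, and end off $\Gamma$. The \emph{width} $w(\Gamma)$ is the least $w$ for which this can be done with at most $w$ points of $\Gamma$ on the boundary of every disc that occurs. It is an even number, and it is at least $4$ if $\Gamma$ has a crossing. This is a planar version of the carving width of Seymour and Thomas \cite{ST}; see \cite{MPSS} for the case of knot diagrams.

\begin{thmC}
Let $\Gamma$ be a generic closed curve with at least one crossing.
\begin{enumerate}[label=\textbf{C.\arabic*},ref=C.\arabic*]
\item\label{C1} If the Tait graph of $\Gamma$ has no $K_4$ minor, then $\lambda_*(\Gamma)=2$. Otherwise $\lambda(\Gamma)>3$, and the constant $3$ is optimal.
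\item\label{C2} We have $w(\Gamma)/28\leq\lambda_*(\Gamma)\leq w(\Gamma)/2$, with equality on the right if $w(\Gamma)\leq6$.
\end{enumerate}
\end{thmC}

So the three smallest values of $\lambda_*$ are $\Lambda$, $2$ and $3$. Curves containing large square grids have large width, so $\lambda_*$ is unbounded for each fixed turning number. We do not determine $\lambda_*$ exactly when $w\geq8$.

Topological lower bounds for the entropy of embedded hypersurfaces and shrinkers are due to Bernstein--Wang \cite{BW} and Hershkovits--White \cite{HW}, among others. For ancient flows of curves, Su and Zhao \cite{SZ} compared entropy with total curvature. For ancient embedded flows of finite entropy, Choi, Seo, Su and Zhao \cite{CSSZ1,CSSZ2} related the multiplicity of the tangent flow at infinity to the number of fingers. Formula \eqref{eq:density} is a counterpart of their relation at a singular time of an immersed flow. The fact that type I flows shrink to points is used in \cite{BS}. We include a proof, in view of \cite[Remark 2.1]{Su}.

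\paragraph{Outline of the Proofs.}
A blowup of the flow at $(x_0,T)$ is either a closed shrinker or a union of $N$ lines. In the first case we estimate the density directly from the period function of Abresch and Langer \cite{AL}. This replaces the appeal to Au's theorem \cite{Au} in \cite{BS}, and it gives rigidity.

In the second case we take a line through $x_0$ transverse to the $N$ lines. Small circles prevent the curve from ever touching the ends of a short segment of this line. By Angenent's Sturmian theorem \cite{An88}, exactly $N$ intersection points with the line then converge to $x_0$. Comparing intersection points with parallel tangents, and integrating over all directions, gives \eqref{eq:density}.

The curves of small entropy are assembled from Grim Reapers and almost straight arcs, placed at widely separated scales. For the bound $\lambda>3$, we split the curve into the boundaries of three regions arranged like the Borromean rings. A degree argument, in the spirit of Hersch \cite{He} and Li--Yau \cite{LY}, gives a Gaussian that bisects all three regions. The Gaussian isoperimetric inequality then finishes the proof.

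\paragraph{Organization of the Paper.}
Section \ref{S:prop} collects estimates for the entropy. Theorem B is proved in Section \ref{S:density}, Theorem A in Section \ref{S:turning}, and Theorem C in Section \ref{S:isotopy}.

\paragraph{Notation.}
Curves are smooth unless stated otherwise. Length is counted with multiplicity, and closed curves are oriented so that $m\geq0$. We identify $\R^2$ with $\mathbb C$, and write $k$ for the curvature and $\vec k$ for the curvature vector. A singularity is of type I if $(T-t)\max k^2$ is bounded, and of type II otherwise. The entropy of a finite union of arcs is defined by the same formula as above, and it is subadditive. Constants in $O(\epsilon)$ depend only on the number of arcs involved.

\section{Properties of Entropy}\label{S:prop}

This section contains the estimates used later: first for shrinkers, and then for curves built from simple pieces.

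Let $\Gamma_t$ be a CSF and fix $(x_0,t_0)$. Put $\tau=-\log(t_0-t)$ and $\Sigma_\tau=(\Gamma_t-x_0)/\sqrt{t_0-t}$. Huisken's monotonicity formula \cite{Hu} reads
\begin{equation}\label{eq:mono}
\frac{d}{d\tau}F_{0,1}(\Sigma_\tau)=-D(\Sigma_\tau),\qquad
D(\Sigma)=\int_\Sigma\Big|\vec k+\frac{x^\perp}{2}\Big|^2\rho_{0,1}\,ds .
\end{equation}
A \emph{shrinker} is a curve with $D=0$. We also use three elementary inequalities, in which $C$ is universal:
\begin{gather}
\Len(\Gamma\cap B_r(x))\leq\sqrt{2\pi e}\;r\,\lambda(\Gamma),\label{eq:length}\\
\int_{\Gamma\setminus B_r(x_0)}\rho_{x_0,t_0}\,ds\leq\sqrt2\,e^{-r^2/8t_0}\lambda(\Gamma),\label{eq:tail}\\
\rho_{x_0,t_0}(x)\leq C\big(|x-x_0|+\sqrt{t_0}\big)^{-1}.\label{eq:kernel}
\end{gather}
The first follows by taking $t_0=r^2/2$, and the second by comparison with $\rho_{x_0,2t_0}$.

We recall the results of Abresch and Langer \cite{AL}. Shrinkers are the geodesics of the metric $e^{-|x|^2/2}|dx|^2$. Put $f(r)=re^{-r^2/4}$ and $f_*=\max f=\sqrt{2/e}$. The Clairaut constant $J=|x^\perp|e^{-|x|^2/4}$ of a shrinker lies in $[0,f_*]$. It equals $0$ for lines through the origin and $f_*$ for the circle of radius $\sqrt2$. For $0<J<f_*$ the curvature never vanishes, and $|x|$ oscillates between the two roots $r_-<r_+$ of $f=J$. During one period the polar angle, and also the tangent angle, increases by
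\[
\Delta(J)=2\int_{r_-}^{r_+}\frac{J\,dr}{r\sqrt{f^2-J^2}} .
\]
By \cite[Proposition 3.2]{AL}, $\Delta$ increases strictly from $\pi$ to $\sqrt2\,\pi$ on $(0,f_*)$. In particular, the only closed shrinker of turning number one is the embedded circle.

\begin{prop}\label{prop:shrinker}
A closed shrinker $\Sigma$ has turning number $m\geq1$, and $m\Lambda\leq F_{0,1}(\Sigma)<2m$. Equality holds only for the $m$-covered circle.
\end{prop}

\begin{proof}
The circle gives $m\Lambda$, so let $0<J<f_*$. The weighted length of one period is
\[
L=2\int_{r_-}^{r_+}\frac{f^2\,dr}{r\sqrt{f^2-J^2}}=J\Delta(J)+S(J),\qquad S(J)=2\int_{r_-}^{r_+}\sqrt{f^2-J^2}\,\frac{dr}{r}.
\]
We have $S'=-\Delta$, $S(f_*)=0$ and $S(0)=2\sqrt\pi$. Since $\Delta$ is strictly increasing,
\[
L=J\Delta(J)+\int_J^{f_*}\Delta>f_*\Delta(J).
\]
Since $\Delta>\pi$ and $J<f_*<2/\sqrt\pi$,
\[
L=2\sqrt\pi+J\Delta(J)-\int_0^J\Delta<2\sqrt\pi+J(\Delta(J)-\pi)<\frac{2}{\sqrt\pi}\Delta(J).
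\]
The curve consists of $2\pi m/\Delta$ periods, so $F_{0,1}(\Sigma)=\sqrt\pi\,mL/\Delta$. Finally, $\sqrt\pi f_*=\Lambda$.
\end{proof}

The next lemma is a standard compactness statement that goes back to White; see \cite[Section 2]{Su}.

\begin{lemma}\label{lem:compact}
Let $\Sigma_j$ be closed immersed curves of bounded entropy with $D(\Sigma_j)\to0$. After passing to a subsequence, one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item With constant speed parametrizations, $\Sigma_j$ converges in $W^{2,2}$ to a closed shrinker $\Sigma$. Moreover $F_{0,1}(\Sigma_j)\to F_{0,1}(\Sigma)$.
\item There are $N\geq0$ lines through the origin, not necessarily distinct, such that for each $R\geq1$ and large $j$, $\Sigma_j\cap B_R$ consists of $N$ arcs converging in $C^1$ to the corresponding diameters. Moreover $F_{0,1}(\Sigma_j)\to N$.
\end{enumerate}
\end{lemma}

\begin{proof}
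By \eqref{eq:length} and the hypothesis, $\int k^2ds$ is bounded on each ball. Since $\int|k|\,ds\geq2\pi$, the curves that meet a fixed ball have length bounded away from zero. Parametrize $\Sigma_j$ by arclength on $\R$, starting from base points in a fixed ball. A subsequence converges in $C^1_{\rm loc}$. As $\vec k+x^\perp/2\to0$ in $L^2_{\rm loc}$, it converges in $W^{2,2}_{\rm loc}$ to a complete shrinker.

Suppose some such limit is not a line. Then it is bounded, so \eqref{eq:length} forces the lengths of the $\Sigma_j$ to be bounded. This gives (a). Otherwise, for large $j$, every point of $\Sigma_j\cap B_R$ lies on an arc that is $C^1$-close to a diameter. The number of these arcs is bounded by \eqref{eq:length}, and (b) follows. The convergence of $F_{0,1}$ follows from \eqref{eq:tail}.
\end{proof}

We turn to upper bounds. From now on $0<\epsilon<1/12$. The first lemma applies in particular to graphs of slope at most $\epsilon$, a case found in \cite[Lemma 3.1]{SZ}.

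\begin{lemma}\label{lem:slow}
Let $I\subset\R$ be an interval and $\gamma:I\to\mathbb C$ a Lipschitz curve. Suppose that $|\gamma'(s)-e^{i\varphi(|s|)}|\leq\epsilon$ almost everywhere, where $|\varphi'(s)|\leq\epsilon/s$ for $s>0$. Then $|\gamma(s_2)-\gamma(s_1)|\geq(1-3\epsilon)|s_2-s_1|$, and $\lambda(\gamma)\leq1+O(\epsilon)$.
\end{lemma}

\begin{proof}
Let $M=\max\{|s_1|,|s_2|\}$. Between $s_1$ and $s_2$, the component of $\gamma'(s)$ along $e^{i\varphi(M)}$ is at least $1-\epsilon-\epsilon\log(M/|s|)$. The mean of $\log(M/|s|)$ over this interval is at most $2$, which proves the first claim. Hence $\gamma$ has length at most $2r(1+\epsilon)/(1-3\epsilon)$ in any ball of radius $r$. Write $\rho_{x_0,t_0}$ as a superposition of indicator functions of balls centred at $x_0$, and compare with a line through $x_0$. This gives $\lambda(\gamma)\leq(1+\epsilon)/(1-3\epsilon)$.
\end{proof}

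\begin{lemma}\label{lem:reaper}
There is $M_1=M_1(\epsilon)$ with the following property. Let $\psi$ be a smooth odd function with $\psi(s)=\arctan\sinh s$ on $[0,M_1]$ and $|\psi'(s)|\leq\epsilon/s$ for $s\geq M_1$. Then the curve $\gamma(s)=-\int_0^se^{i\psi}$ has entropy at most $2+O(\epsilon)$.
\end{lemma}

\begin{proof}
For $|s|\leq M_1$ the curve lies on the Grim Reaper $\mathcal G=\{y=\log\cos x,\ |x|<\pi/2\}$. It is known that $\lambda(\mathcal G)\leq2$ \cite{Gu}. Indeed, $ds\leq|dy|+|dx|$ gives $F_{x_0,t_0}(\mathcal G)\leq2+\pi/\sqrt{4\pi t_0}$. Since $\mathcal G$ moves by translation, the monotonicity formula allows us to replace $t_0$ by an arbitrarily large number.

Choose $M$ with $\operatorname{sech}s\leq\epsilon/s$ for $s\geq M$, and let $M_1\geq7M$. By Lemma \ref{lem:slow}, each of the arcs $\pm s\geq M$ has entropy at most $1+O(\epsilon)$. By \eqref{eq:kernel}, the arc $|s|\leq M$ contributes at most $\epsilon$ to $F_{x_0,t_0}$ unless $|x_0|+\sqrt{t_0}\leq R$, where $R$ depends only on $\epsilon$.

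In the remaining case, the arc $|s|\leq M_1$ contributes at most $\lambda(\mathcal G)$. The arcs $|s|\geq M_1$ lie outside $B_{M_1/2}(0)$ by Lemma \ref{lem:slow}. By \eqref{eq:tail}, they contribute at most $\epsilon$ if $M_1$ is large.
\end{proof}

Since $\int^\infty ds/s=\infty$, the function $\psi$ can reach any prescribed value. Note that the horizontal coordinate of $\gamma$ is odd in $s$ and the vertical coordinate is even. We use two choices of $\psi$.
\begin{itemize}
\item The \emph{loop}: $\psi$ is nondecreasing and equals $\pi$ for large $s$. This curve has $k\geq0$ and total curvature $2\pi$. Outside a compact set it is a horizontal line.
\item The \emph{teardrop}: $\psi$ increases to a value $\pi/2+\eta$ and is then constant. For small $\eta>0$, the horizontal coordinate is still negative when $\psi$ becomes constant, so the two straight ends cross. The curve consists of two almost vertical lines, whose upper halves have been cut off and joined by a convex arc between them.
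\end{itemize}

A \emph{cone} is a finite union of distinct rays from the origin.

\begin{lemma}[Gluing]\label{lem:glue}
Let $X$ and $Y$ be finite unions of arcs, of finite entropy, and let $\mathcal C$ be a cone. Suppose that $X$ coincides with $p+\mathcal C$ in $B_r(p)$, and that $Y$ coincides with $\mathcal C$ outside a compact set. For small $\delta>0$, let $X_\delta$ equal $p+\delta Y$ in $B_r(p)$ and $X$ elsewhere. Then
\[
\limsup_{\delta\to0}\lambda(X_\delta)\leq\max\{\lambda(X),\lambda(Y)\}.
\]
\end{lemma}

\begin{proof}
The sets $X_\delta$ and $X$ differ by arcs of length $O(\delta)$ within distance $O(\delta)$ of $p$. If $|x_0-p|+\sqrt{t_0}\geq\sqrt\delta$, then \eqref{eq:kernel} gives $F_{x_0,t_0}(X_\delta)\leq\lambda(X)+O(\sqrt\delta)$. Otherwise \eqref{eq:tail} gives $F_{x_0,t_0}(X_\delta)\leq\lambda(Y)+\sqrt2\,e^{-r^2/32\delta}\lambda(X)$.
\end{proof}

Finally, let $\Phi$ be an $L$-bi-Lipschitz homeomorphism of $\R^2$. Then $\rho_{\Phi(x_0),t_0}(\Phi(x))\leq L\rho_{x_0,L^2t_0}(x)$, so $\lambda(\Phi(\Gamma))\leq L^2\lambda(\Gamma)$. By flattening a short arc of a circle, we therefore obtain a smooth convex curve $\mathcal O$ that contains a straight segment and has $\lambda(\mathcal O)<2$.

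\section{Gaussian Density and Total Curvature}\label{S:density}

In this section we prove Theorem B. Fix a maximal flow $\gamma$ and a point $x_0$.

For $e=(\cos\alpha,\sin\alpha)$, let $\ell=\ell_e=\langle\gamma-x_0,e\rangle$. Then
\[
\ell_t=\ell_{ss},\qquad(\ell_s)_t=(\ell_s)_{ss}+k^2\ell_s ,
\]
and neither $\ell$ nor $\ell_s$ vanishes identically. By Angenent's theorem \cite{An88}, each of them has finitely many zeros for $t>0$. The number of zeros is nonincreasing, and it drops whenever a zero is multiple. Hence, for $t$ close to $T$, the zeros of $\ell$ are simple and move along finitely many smooth paths $u(t)$, the \emph{zero paths}. Likewise the critical points of $\ell$ are nondegenerate and move along finitely many \emph{critical paths}. Let $c(e,t)$ be the number of critical points at time $t$, and let $c(e)$ be its eventual value.

Call $e$ \emph{regular} if $\gamma_T$ is constant on every interval on which $\ell_e(\cdot,T)$ is constant. If $e$ is not regular, then $\gamma_T'$ is nonzero and orthogonal to $e$ on a set of positive measure. These sets are disjoint for different $\alpha\in[0,\pi)$, so all but countably many $e$ are regular.

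Along a critical path, $\frac{d}{dt}\ell=\ell_{ss}$. So $\ell$ strictly decreases along maxima and strictly increases along minima. In particular $\ell$ has a limit along every critical path and every zero path. The accumulation set of such a path $u(t)$ as $t\to T$ is connected, and $\ell(\cdot,T)$ is constant on it. If $e$ is regular, then $\gamma_T$ is constant on this set, and so $\gamma(u(t),t)$ converges. We call the limit the \emph{endpoint} of the path. Let $c(e,x_0)$ and $z(e,x_0)$ be the numbers of critical paths and zero paths with endpoint $x_0$.

For continuous $\phi$, the area formula applied to the tangent angle gives
\[
\int_{\Gamma_t}\phi\,|k|\,ds=\int_0^\pi\sum_{u:\ (\ell_e)_s(u,t)=0}\phi(\gamma(u,t))\,d\alpha .
\]
The function $c(e,t)$ is nonincreasing in $t$ and integrable in $\alpha$. By dominated convergence, the measures $|k|\,ds$ converge to a measure $\kappa$, and
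\begin{equation}\label{eq:atom}
\kappa(\R^2)=\int_0^\pi c(e)\,d\alpha,\qquad\kappa(\{x_0\})=\int_0^\pi c(e,x_0)\,d\alpha .
\end{equation}

\begin{lemma}\label{lem:count}
The number $b(x_0)$ is finite, and $z(e,x_0)=c(e,x_0)+b(x_0)$ for every regular $e$.
\end{lemma}

\begin{proof}
Along a critical path with endpoint $x_0$, the function $\ell$ tends monotonically to $0$. So $\ell$ is positive along such maxima and negative along such minima. If the whole curve shrinks to $x_0$, then there is exactly one zero between consecutive critical points, and the lemma follows.

Suppose that $Z=\gamma_T^{-1}(x_0)\neq S^1$. The function $\ell(\cdot,T)$ is a limit of functions with $c(e)$ intervals of monotonicity. It is therefore piecewise monotone, and its zero set has finitely many components. By regularity, $Z$ is the union of some of them, so $b(x_0)$ is finite.

Let $Z_1$ be a component of $Z$. Choose a closed interval $I$ with $Z_1$ in its interior, such that $\ell(\cdot,T)\neq0$ on $I\setminus Z_1$. Take $I$ so small that $\gamma_T(I)$ contains no endpoint of a critical path other than $x_0$. For $t$ close to $T$, the critical points and zeros in $I$ are exactly those whose paths accumulate in $Z_1$. Suppose there are $n$ such critical points. It suffices to show that there are $n+1$ zeros in $I$.

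If $n=0$, then $\ell(\cdot,t)$ is monotone on $I$, and so is $\ell(\cdot,T)$. The latter vanishes on $Z_1$ but not on $\partial I$. So $\ell(\cdot,t)$ has opposite signs at the ends of $I$, and it has exactly one zero in $I$.

If $n\geq1$, there are $n-1$ zeros between the critical points. Suppose the last critical point is a maximum; the other case is symmetric. At the right end $u_+$ of $I$, the value $\ell(u_+,t)$ is less than this maximum, which tends to $0$. Hence $\ell(u_+,T)\leq0$, and in fact $\ell(u_+,T)<0$. So there is exactly one zero after the last critical point. In the same way there is exactly one before the first.
\end{proof}

By \eqref{eq:mono}, there are times $t_j\to T$ such that $D(\Sigma_j)\to0$, where
\[
\Sigma_j=(\Gamma_{t_j}-x_0)/r_j,\qquad r_j=\sqrt{T-t_j}.
\]
We refer to the alternatives of Lemma \ref{lem:compact} for such a sequence as cases (a) and (b) at $x_0$.

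\begin{lemma}\label{lem:lines}
In case (b), $z(e,x_0)=N$ for every regular $e$ that is not orthogonal to any of the $N$ lines. Consequently, $\Theta(x_0)=N$ and \eqref{eq:density} holds at $x_0$.
\end{lemma}

\begin{proof}
Let $e^\perp$ be a unit vector orthogonal to $e$. Choose $R$ so large that the points $\pm Re^\perp$ have distance at least $3$ from the $N$ lines. Put $q_\pm=x_0\pm Rr_je^\perp$, and let $\sigma_j$ be the closed segment between these points. For large $j$, the curve $\Gamma_{t_j}$ avoids the discs $B_{2r_j}(q_\pm)$ and meets $\sigma_j$ at exactly $N$ parameter values.

The functions $|\gamma-q_\pm|^2+2t$ solve the heat equation along the flow. By the maximum principle,
\[
|\gamma-q_\pm|^2\geq4r_j^2-2(t-t_j)>0\qquad\text{for }t_j\leq t<T .
\]
Take $j$ so large that the zero paths are defined on $[t_j,T)$, and that $\sigma_j$ contains none of their endpoints other than $x_0$. The image of a zero path stays on the line through $q_\pm$ and never meets these two points. So it can neither enter nor leave $\sigma_j$. Therefore the $N$ zero paths that start in $\sigma_j$ are exactly those with endpoint $x_0$.

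By Lemma \ref{lem:count}, $c(e,x_0)=N-b(x_0)$ for almost every $e$. Now apply \eqref{eq:atom}, and recall that $\Theta(x_0)=\lim F_{0,1}(\Sigma_j)=N$.
\end{proof}

\begin{proof}[Proof of Theorem B]
\emph{Step (1): If case (a) occurs at some $x_0$, then the flow is of type I and the conclusions of \ref{B1} hold.}
The curves $\Gamma_{t_j}$ lie in discs shrinking to $x_0$, so the flow shrinks to $x_0$. The limit $\Sigma$ has turning number $m$ and nowhere vanishing curvature. By the convergence in $W^{2,2}$, we get $\kappa=2\pi m\,\delta_{x_0}$. Proposition \ref{prop:shrinker} gives $m\geq1$ and $m\Lambda\leq\Theta(x_0)<2m$. In particular \eqref{eq:density} fails at $x_0$, so case (b) occurs there for no sequence.

Now let $\Sigma_\tau$ be the flow rescaled about $(x_0,T)$, and let $\tau_j\to\infty$ be arbitrary. By \eqref{eq:mono}, there are $\tau_j'\in[\tau_j-2,\tau_j-1]$ with $D(\Sigma_{\tau_j'})\to0$. A subsequence of $\Sigma_{\tau_j'}$ converges in $W^{2,2}\subset C^{1,1/2}$ to a closed shrinker, which is a stationary solution of the rescaled flow. By continuous dependence on initial data and parabolic smoothing \cite{An90}, the curvature of $\Sigma_{\tau_j}$ is bounded along this subsequence. Hence the flow is of type I.

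\emph{Step (2): If the flow is of type I, then case (a) occurs at some $x_0$.}
Suppose $|k|\leq C(T-t)^{-1/2}$. The standard estimates give $|k_s|\leq C'(T-t)^{-1}$ and $\max|k|\geq(2(T-t))^{-1/2}$. So, for $t$ close to $T$, the curve $\Gamma_t$ has an arc of length at most $\sqrt{T-t}$ on which $\int|k|\,ds$ is bounded away from zero. Therefore $\kappa$ has an atom $x_0$.

Suppose that case (b) occurs at $x_0$. Then $N\geq1$ by \eqref{eq:density}. After time $t_j$, each point $\gamma(u,t)$ moves a distance of at most $2Cr_j$. In the proof of Lemma \ref{lem:lines}, take $R$ so large that the ends of the $N$ arcs of $\Gamma_{t_j}\cap B_{Rr_j}(x_0)$ satisfy $|\ell|>2Cr_j$. At these $2N$ parameter values, $\ell$ does not vanish for $t\in[t_j,T]$. Each of the $N$ disjoint parameter intervals then traps a zero path with endpoint $x_0$, and so contains a component of $\gamma_T^{-1}(x_0)$. Thus $b(x_0)\geq N$. By \eqref{eq:density}, this contradicts $\kappa(\{x_0\})>0$.

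Steps (1) and (2) prove \ref{B1}. If the flow is of type II, then Step (1) shows that case (b) occurs at every point, and Lemma \ref{lem:lines} gives \ref{B2}.
\end{proof}

\section{Entropy and Turning Number}\label{S:turning}

We now prove Theorem A. For the optimality in \ref{A2} we must control the entropy near the extinction time, and not just the density.

\begin{lemma}\label{lem:limit}
If a CSF shrinks to a point $x_0$, then $\lim_{t\to T}\lambda(\Gamma_t)\leq\kappa(\{x_0\})/\pi$.
\end{lemma}

\begin{proof}
Let $\lambda_T\geq1$ be the limit. Choose $t_j\to T$ and $(x_j,s_j)$ with $F_{x_j,s_j}(\Gamma_{t_j})\to\lambda_T$. Since
\[
\Len(\Gamma_t)=-\int\langle\gamma-x_0,\vec k\rangle\,ds\leq\max|\gamma-x_0|\int|k|\,ds\to0,
\]
we have $s_j\to0$. For $t\in[t_j-s_j,t_j]$, the number $F_{x_j,s_j+t_j-t}(\Gamma_t)$ lies between $F_{x_j,s_j}(\Gamma_{t_j})$ and $\lambda(\Gamma_{t_j-s_j})$. Both bounds tend to $\lambda_T$. In the rescaled time of \eqref{eq:mono}, this interval has length $\log2$. So it contains a time $t_j'$ whose rescaled curve $\Sigma_j$ satisfies $D(\Sigma_j)\to0$ and $F_{0,1}(\Sigma_j)\to\lambda_T$.

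Apply Lemma \ref{lem:compact}. In case (a), Proposition \ref{prop:shrinker} gives $\lambda_T<2m\leq\kappa(\{x_0\})/\pi$. In case (b), $\lambda_T=N$. For almost every $e$ and large $j$, the function $\langle x,e\rangle$ then has at least $N$ zeros on the closed curve $\Sigma_j$, and hence at least $N$ critical points. Thus $c(e)\geq N$, and \eqref{eq:atom} gives $\kappa(\{x_0\})\geq\pi N$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{A1} and \ref{A2}]
Let the flow shrink to $x_0$. Then $\lambda(\Gamma)\geq F_{x_0,T}(\Gamma)\geq\Theta(x_0)$. By \eqref{eq:mono}, $\lambda(\Gamma)=\Theta(x_0)$ is possible only if $(\Gamma-x_0)/\sqrt T$ is a shrinker, in which case the flow is of type I.

In the type I case, Theorem \ref{B1} gives $\lambda(\Gamma)\geq m\Lambda$. If equality holds, then $\Gamma$ is similar to a shrinker with $F_{0,1}=m\Lambda$. This is an $m$-covered circle by Proposition \ref{prop:shrinker}.

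In the type II case, $b(x_0)=0$. By Theorem \ref{B2} and Fenchel's inequality,
\[
\lambda(\Gamma)>\Theta(x_0)=\frac1\pi\lim_{t\to T}\int_{\Gamma_t}|k|\,ds\geq2\max\{m,1\}.
\]
Since $\Lambda<2$, this also completes the proof of \ref{A1}.

For optimality we use two known flows. The figure-eight $u\mapsto(\cos u,\sin2u)$ has turning number $0$ and shrinks to a point \cite{Gr89}, \cite[Corollary 1.7]{ASS}. By \cite[Section 5.3]{Aetal}, there is $a\in(0,1)$ such that the flow of
\[
u\mapsto\big(\cos u,\ (\cos^2u-a^2)\sin u\big)
\]
shrinks to a point and has self-intersections at all times. This curve has turning number $1$.

Both flows are of type II. Otherwise case (a) would occur, which is impossible for $m=0$, and which for $m=1$ would make the flow eventually embedded.

In both examples the first coordinate $\cos u$ has exactly two critical points, and they are nondegenerate. Hence $c(e)\leq2$ for all $e$ near $(1,0)$. By Lemmas \ref{lem:count} and \ref{lem:lines}, $c(e)=\Theta(x_0)$ for almost every $e$. So $\kappa(\{x_0\})/\pi=\Theta(x_0)=2$, and Lemma \ref{lem:limit} gives $\lambda(\Gamma_t)\to2$.

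Late time slices of the figure-eight settle the case $m=0$. For $m\geq1$, take $m$-fold covers of late time slices of the second flow. They have turning number $m$, they shrink to a point with a type II singularity, and their entropies tend to $2m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A3}]
If $m\neq1$, the curve $\Gamma_{T/2}$ has a multiple point $p$. The Gaussian density of the flow at $(p,T/2)$ is at least $2$, so $\lambda(\Gamma)\geq2$. If equality held, then by \eqref{eq:mono} the flow would shrink homothetically to $p$ at time $T/2$. This is impossible.

For $m\geq2$, use Lemma \ref{lem:glue} to insert $m-1$ small loops, one after another, into the straight segment of $\mathcal O$. The result has turning number $m$ and $k\geq0$. By Lemma \ref{lem:reaper}, its entropy can be made arbitrarily close to $2$. Running the CSF for a short time makes $k$ strictly positive and does not increase the entropy. For $m=0$, insert instead one mirror image of the loop, of total curvature $-2\pi$.
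\end{proof}

\section{Entropy and Isotopy Classes}\label{S:isotopy}

In this section we prove Theorem C. It is convenient to allow several components. A \emph{diagram} is a connected finite union of closed immersed curves whose only multiple points are transverse double points. The Tait graph, $w$ and $\lambda_*$ are defined as before. Recall that two diagrams are ambient isotopic if and only if an orientation-preserving homeomorphism of the plane carries one to the other.

\begin{prop}\label{prop:upper}
Every diagram satisfies $\lambda_*(\Gamma)\leq\max\{2,w(\Gamma)/2\}$.
\end{prop}

\begin{proof}
Let $n=\max\{2,w(\Gamma)/2\}$. A \emph{$j$-star} is a union of $j$ distinct lines through the origin. A \emph{tangle} is the part of a diagram in a disc, up to orientation-preserving homeomorphism. Its \emph{ends} are its points on the boundary.

Call a tangle with $2j$ ends, $1\leq j\leq n$, \emph{realizable} if it can be drawn in a round disc and continued outside by a $j$-star, smoothly and with entropy less than any given number greater than $n$. A simple arc and a cross are realizable.

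\emph{Step (1): Turning the ends.} Let $\mathcal C$ and $\mathcal C'$ be cones whose rays have angles
\[
\alpha_1<\dots<\alpha_l<\alpha_1+2\pi\qquad\text{and}\qquad\beta_1<\dots<\beta_l<\beta_1+2\pi .
\]
Let $\chi:(0,\infty)\to[0,1]$ be smooth, equal to $0$ near $0$ and to $1$ near $\infty$. We can make $r|\chi'(r)|$ as small as we like. The spirals
\[
r\mapsto r\exp\big(i(1-\chi(r))\beta_\nu+i\chi(r)\alpha_\nu\big),\qquad\nu=1,\dots,l,
\]
meet only at the origin. Their union $\mathcal S$ equals $\mathcal C'$ near the origin and $\mathcal C$ near infinity.

By Lemma \ref{lem:slow}, each spiral has entropy at most $1+O(\epsilon)$. The same bound holds for the union of two spirals, provided that both their $\alpha$'s and their $\beta$'s differ by $\pi+O(\epsilon)$. In particular, if both cones are $j$-stars, then $\lambda(\mathcal S)\leq j+O(\epsilon)$.

By Lemma \ref{lem:glue}, we may therefore prescribe the star in the definition of realizability. We may also prescribe any cyclic assignment of the ends to its rays. Hence a realizable tangle with $2j$ ends can be inserted, in any of its $2j$ positions, at any point where a union of arcs $X$ looks like a $j$-star. The resulting entropy exceeds $\max\{n,\lambda(X)\}$ by as little as we please.

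\emph{Step (2): If a tangle with $2j\geq4$ ends is realizable, then so is the tangle obtained by connecting two adjacent ends.}
Place the crossing of a teardrop at the origin. Add $j-2$ distinct lines through the origin with slopes in $(-\epsilon,\epsilon)$. The union $X$ has entropy at most $j+O(\epsilon)$. Near the origin it is a $j$-star, two adjacent rays of which are connected by the teardrop. Outside a compact set it is a cone $\mathcal C'$, made of the $j-2$ lines and two downward rays.

Let $\mathcal C$ be a $(j-1)$-star with slopes in $(-\epsilon,\epsilon)$. Form $\mathcal S$ as in Step (1), sending the two downward rays to the lowest left ray and the lowest right ray of $\mathcal C$. The two halves of each of the $j-2$ lines stay opposite up to $O(\epsilon)$. So $\lambda(\mathcal S)\leq(j-2)+2+O(\epsilon)$. Insert $X$ at the centre of $\mathcal S$, and then the given tangle at the centre of $X$.

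\emph{Step (3): Joining two tangles.} Take realizable tangles with $2j_1$ and $2j_2$ ends, where $j_2\leq j_1$. Glue their discs along a boundary arc containing $a\geq0$ ends of each. The result has $2j$ ends, where $j=j_1+j_2-a$. We claim that it is realizable if $1\leq j\leq n$.

Suppose first that $a\leq j_2$. Start with $j$ disjoint horizontal lines. Pinch the top $j_1$ of them to a point $p_1$, and further to the right pinch the bottom $j_2$ to a point $p_2$. Do this so that the curves remain graphs, form stars near $p_1$ and $p_2$, and are otherwise disjoint. Far away, bend them so that they form a $j$-star. After a vertical compression all slopes are at most $\epsilon$, so the entropy is at most $j+O(\epsilon)$. Exactly $a$ consecutive strands run from $p_1$ to $p_2$, and all the others run to infinity. Inserting the two tangles at $p_1$ and $p_2$ proves the claim.

If $a>j_2$, first join the tangles along $j_2$ consecutive pairs of ends. This gives a realizable tangle with $2j_1$ ends. Then connect the remaining $a-j_2$ pairs one at a time. Each pair is adjacent when its turn comes, so Step (2) applies.

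\emph{Step (4): Conclusion.} Take a decomposition of $\Gamma$ of width $w(\Gamma)$, and let $D$ be its smallest disc containing $\Gamma$. Since $\Gamma$ is connected, every smaller disc that meets $\Gamma$ has between $2$ and $2n$ ends. By induction and Step (3), all these tangles are realizable.

The disc $D$ is cut into two discs, all of whose ends lie on the cut. Join these two tangles along all pairs of ends except the last. This gives a realizable tangle with two ends, and $\Gamma$ is one of its two closures in the plane. Inserting the tangle into the straight segment of $\mathcal O$, in its two positions, produces both closures.
\end{proof}

The converse estimate is a geometric separator argument of a standard kind.

\begin{prop}\label{prop:lower}
Every diagram satisfies $w(\Gamma)\leq28\lambda(\Gamma)$.
\end{prop}

\begin{proof}
Start with a square containing $\Gamma$ in its interior. Given a rectangle with sides $a\geq a'\geq a/3$, we cut it parallel to the shorter side, within the middle third of the longer side. Both pieces again have aspect ratio at most $3$.

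The middle third lies in a disc of radius $\sqrt{10}\,a/6$. By \eqref{eq:length} and the coarea formula, the average number of points of $\Gamma$ on such a cut is at most
\[
\frac3a\cdot\sqrt{2\pi e}\cdot\frac{\sqrt{10}\,a}{6}\,\lambda(\Gamma)<7\lambda(\Gamma).
\]
Almost every cut is admissible, so we can choose an admissible one with at most $7\lambda(\Gamma)$ points. Every side of every rectangle lies on a cut or on the initial square. Hence each rectangle has at most $28\lambda(\Gamma)$ points of $\Gamma$ on its boundary.

After finitely many steps the rectangles are so small that each meets $\Gamma$ in disjoint simple arcs and at most one cross. Separate these by cuts disjoint from $\Gamma$. This does not increase the number of boundary points.
\end{proof}

\begin{prop}\label{prop:sp}
If the Tait graph $G$ of a diagram $\Gamma$ has no $K_4$ minor, then $w(\Gamma)\leq4$.
\end{prop}

\begin{proof}
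We use induction on the number of crossings. A diagram without crossings has width $2$, so suppose there is a crossing.

We first show that some bounded face of $\Gamma$ has at most two corners. Suppose not. Then all vertices and all bounded faces of the plane graph $G$ have degree at least $3$. If $G$ is simple, put $H=G$. Otherwise choose an innermost cycle of length at most $2$. Let $H$ be the part of $G$ on or inside this cycle, with one edge of the cycle removed. Then $H$ is simple. The cycle does not bound a face and is innermost, so it encloses a vertex.

In both cases $H$ is a simple graph with at least four vertices. All its vertices have degree at least $3$, apart from at most two, which are adjacent if there are two. But a simple graph on at least four vertices without a $K_4$ minor has two nonadjacent vertices of degree at most $2$. This is a theorem of Dirac, and it follows from \cite[Proposition 7.3.1]{Di}. We have reached a contradiction.

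If a face has exactly two corners and both lie at the same crossing, then $\Gamma$ has only one crossing, and so it has a bounded monogon. In every case, then, $\Gamma$ has a bounded monogon or a bounded bigon with distinct corners. Remove the monogon, or contract the bigon to a single crossing. The Tait graph of the new diagram $\Gamma'$ is a minor of $G$, so $\Gamma'$ has a decomposition of width at most $4$. We recover $\Gamma$ by a change inside one of its final discs.

If a cross is replaced by a bigon, cut through the two sides of the bigon. This gives two crosses. If a monogon is added, we may assume that its disc contains just a simple arc, after cutting one leg off a cross if necessary. Then cut through the monogon twice. This gives a cross and an arc. In both cases the width remains at most $4$.
\end{proof}

\begin{prop}\label{prop:three}
If the Tait graph $G$ of a diagram $\Gamma$ has a $K_4$ minor, then $\lambda(\Gamma)>3$.
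\end{prop}

\begin{proof}
\emph{Step (1): Three regions.} Since $G$ is connected, we can reduce it to $K_4$ by contracting edges that are not loops and deleting edges that are not bridges. Each such operation smooths one crossing of $\Gamma$. Perform the smoothings in small disjoint closed discs. The result is a diagram $\Gamma'$ with Tait graph $K_4$. So there is a homeomorphism
\[
h=(h_1,h_2,h_3):\R^2\cup\{\infty\}\to S^2\subset\R^3
\]
that carries $\Gamma'$ to the union of the three coordinate great circles.

On each face of $\Gamma$, the signs of $h_1,h_2,h_3$ are constant outside the small discs. Extend them to a function $\sigma$ with values in $\{\pm1\}^3$ that is constant on each face of $\Gamma$. Exactly one coordinate of $\sigma$ changes across each edge of $\Gamma$. Let $E_i$ be the closure of $\{\sigma_i=1\}$. The boundaries of $E_1,E_2,E_3$ partition the edges of $\Gamma$, so
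\begin{equation}\label{eq:split}
F_{x_0,t_0}(\Gamma)=\sum_{i=1}^3F_{x_0,t_0}(\partial E_i).
\end{equation}
We also have the following property.
\begin{itemize}
\item[($*$)] Each point of $\R^2\cup\{\infty\}$ has a neighbourhood on which, for some $i$, the function $\sigma_i$ is constant and $h_i$ is nonzero with the same sign.
\end{itemize}
Outside the small discs this is clear. Each small disc meets $\Gamma'$ in two disjoint arcs. It therefore misses one of the three circles $\{h_i=0\}$, and this $i$ works.

\emph{Step (2): A bisecting Gaussian.} Let $\mu_{x_0,t_0}$ be the probability measure with density $(4\pi t_0)^{-1}e^{-|x-x_0|^2/4t_0}$. Compactify the half-space $\R^2\times(0,\infty)$ to a closed $3$-ball with boundary $\R^2\cup\{\infty\}$. As $(x_0,t_0)$ tends to a boundary point $p$, the measure $\mu_{x_0,t_0}$ tends weakly to $\delta_p$. Define continuous maps from the open ball to $\R^3$ by
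\[
\Phi(x_0,t_0)=\int\sigma\,d\mu_{x_0,t_0},\qquad\Psi(x_0,t_0)=\int h\,d\mu_{x_0,t_0}.
\]
The map $\Psi$ extends continuously to the closed ball, with boundary values $h$. By ($*$), near each boundary point some coordinate of $\Phi$ and the same coordinate of $\Psi$ are nonzero and have the same sign. So on a sphere close to the boundary, $\Phi$ is homotopic to $\Psi$ in $\R^3\setminus\{0\}$. It therefore has degree $\pm1$ there, and it vanishes at some $(x_0,t_0)$. At this point $\mu_{x_0,t_0}(E_i)=1/2$ for $i=1,2,3$.

\emph{Step (3): Isoperimetry.} The Gaussian isoperimetric inequality \cite{Bo,SuTs} states that half-planes have the least Gaussian perimeter among sets of given Gaussian measure. By \cite{CK}, they are the only minimizers. A line through $x_0$ has $F_{x_0,t_0}=1$, and $\partial E_i$ is compact. Hence $F_{x_0,t_0}(\partial E_i)>1$ for each $i$, and \eqref{eq:split} gives $\lambda(\Gamma)>3$.
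\end{proof}

\begin{proof}[Proof of Theorem C]
Zooming in at a crossing shows that $\lambda_*(\Gamma)\geq2$. If the Tait graph has no $K_4$ minor, then Propositions \ref{prop:sp} and \ref{prop:upper} give $\lambda_*(\Gamma)=2$. Otherwise Proposition \ref{prop:three} gives $\lambda>3$ for every curve in the isotopy class.

The inequalities in \ref{C2} are Propositions \ref{prop:upper} and \ref{prop:lower}, since $w$ is an isotopy invariant and $w\geq4$. If $w=4$, then $\lambda_*=2$. If $w=6$, then the Tait graph has a $K_4$ minor by Proposition \ref{prop:sp}, and so $\lambda_*=3$.

It remains to exhibit a curve with $\lambda_*=3$. Take the standard projection of the closure of the $3$-braid $(\sigma_1\sigma_2)^4$. It has one component. Its Tait graph is the wheel with four spokes, which has a $K_4$ minor. Cutting the disc into sectors around the braid axis shows that $w\leq6$. Hence $\lambda_*=3$.
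\end{proof}

\end{document}
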